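\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\newtheorem*{rmain}{Theorem \ref{thm:main}}
\newtheorem*{rgrowth}{Theorem \ref{thm:growth}}
\newtheorem*{rrigid}{Theorem \ref{thm:rigid}}
\newtheorem*{rgraphs}{Theorem \ref{thm:graphs}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\fr}{frac}

\begin{document}

\title{The Scale of an $\ell_1$-Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scale of an integer $\ell_1$-metric is the least positive integer by which it must be multiplied to embed in a hypercube. We determine how large the scale can be on $n$ points. Its maximum is $n^{\Theta(n^2)}$, and every positive integer up to $n^{cn^2}$ is the scale of a metric in the cut lattice with distances at most $n^2$. It follows that the least multiplier which works for all $n$-point metrics at once, studied by Deza and Grishukhin, is $\exp(n^{\Theta(n^2)})$. A second construction realizes every scale with rigid metrics of bounded diameter, and with sums of cuts in graphs of bounded pathwidth.
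\end{abstract}

\section{Introduction}
\label{sec:introduction}

Several classical existence questions ask whether a given metric is a sum of cuts. A Hadamard matrix of order $4k$ exists exactly when $4k$ points at mutual distance $2k$ fit in the hypercube of dimension $4k-1$. For $k\ge3$, a projective plane of order $k$ exists exactly when $k^2+k+2$ points at mutual distance $2k$ have two inequivalent hypercube embeddings. Deciding whether a metric embeds in a hypercube at all is NP-hard \cite{chvatal}. We refer to the book of Deza and Laurent \cite{DL} for these results. Two necessary conditions are that the metric lie in the cone generated by the cuts and in the lattice generated by the cuts. This paper measures how far these conditions are from being sufficient.

Let $V$ be a set of $n$ points. For $S\subseteq V$, the \emph{cut} $\delta(S)$ is the function on pairs of points which is $1$ on the pairs separated by $S$ and $0$ on the others. A \emph{realization} of a semimetric $d$ on $V$ is an expression
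\[
  d=\sum_S\lambda_S\,\delta(S),\qquad \lambda_S\ge0,
\]
with one term for each nonzero cut. The semimetrics which have a realization are the \emph{$\ell_1$-semimetrics}, and those which have exactly one are called \emph{rigid}. There is a realization with integer coefficients if and only if $d$ embeds isometrically in some $\{0,1\}^m$ with the Hamming distance. In this case $d$ is \emph{hypercube embeddable}.

An integer semimetric lies in the lattice generated by the cuts if and only if every triangle has even perimeter \cite{DL}, and we then call it \emph{even}. On at most five points, every even $\ell_1$-semimetric is hypercube embeddable. This fails from six points on, but the failure can always be repaired by scaling.

\begin{proposition}[see \cite{DG,DL}]
\label{prop:finite}
For each $n$ there is a positive integer $t$ such that $td$ is hypercube embeddable for every even $\ell_1$-semimetric $d$ on $n$ points.
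\end{proposition}

We write $t(n)$ for the least such integer. The \emph{scale} of a single integer $\ell_1$-semimetric $d$ is the least positive integer $t$ for which $td$ is hypercube embeddable, and $s(n)$ denotes the largest scale of an even $\ell_1$-semimetric on $n$ points. Since $2d$ is always even, dropping the parity condition changes $s(n)$ and $t(n)$ by a factor of at most two.

Deza and Grishukhin \cite{DG} studied these multipliers and estimated the scale for several families of metrics. For shortest-path metrics of graphs the situation is well understood. Shpectorov \cite{shpectorov} showed that an $\ell_1$-graph on $n\ge4$ vertices has scale at most $n-2$, and scale at most $2$ if it is rigid, while the cocktail-party graphs have scale linear in $n$; see \cite{DL}. To our knowledge, the orders of growth of $s(n)$ and $t(n)$ for general metrics have remained open.

\subsection*{Our Contributions}

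Our main result produces metrics with small distances and any prescribed scale in a range of size $n^{\Theta(n^2)}$. We have not optimized the constant.

\begin{theorem}
\label{thm:main}
Let $n$ be sufficiently large, and let $M$ be an integer with $1\le M\le n^{n^2/6000}$. There is an even $\ell_1$-metric $d$ on $n$ points, with all distances at most $n^2$, such that for positive integers $t$,
\[
  td\text{ is hypercube embeddable}\quad\Longleftrightarrow\quad M\mid t.
\]
\end{theorem}

Together with Hadamard's inequality, this determines the growth of both quantities.

\begin{theorem}
\label{thm:growth}
We have $\log s(n)=\Theta(n^2\log n)$ and $\log\log t(n)=\Theta(n^2\log n)$.
\end{theorem}

The closest earlier results concern other integer cones. The universality theorem of De Loera and Onn \cite{DO} produces arbitrary denominators in three-way transportation polytopes, which can be viewed as polytopes of realizations. Newman \cite{newman} constructs two-dimensional complexes on $n$ vertices with any prescribed torsion group of order up to $e^{cn^2}$. In both settings the generators have bounded support, so Hadamard's inequality limits the denominators to $e^{O(n^2)}$. Alon and V\~u \cite{AV}, building on H\aa stad \cite{hastad}, obtain the order $n^{\Theta(n)}$ for indecomposable regular hypergraphs, where there is one condition for each point instead of one for each pair. Theorem~\ref{thm:main} needs generators of large support, and it needs a way to store the $\Theta(n^2\log n)$ bits of $M$ in a face of the cut cone on only $n$ points.

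A second construction has a smaller range, but gives rigid metrics with bounded distances. It shows that neither of Shpectorov's bounds extends from graphs to metrics of bounded diameter.

\begin{theorem}
\label{thm:rigid}
There is an absolute constant $C$ with the following property. For every integer $M\ge2$ there is a rigid even $\ell_1$-metric of scale $M$ with at most $C\log M$ points and all distances at most $C$.
\end{theorem}

One can ask the same question for the cuts of a graph which is not complete. The graphs for which no scaling is needed are studied in \cite{GHD,laurent}. For the dual problem on sums of circuits, a conjecture of Seymour \cite{seymour} asserts that the factor $2$ always suffices. For cuts, no factor suffices even on very restricted graphs.

\begin{theorem}
\label{thm:graphs}
There is an absolute constant $C$ with the following property. For every integer $M\ge2$ there is a graph $G$ of pathwidth at most $C$, and a vector $w$ in both the cone and the lattice generated by the cuts of $G$, such that for positive integers $t$, the vector $tw$ is a nonnegative integer combination of cuts of $G$ if and only if $M\mid t$.
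\end{theorem}

Section~\ref{sec:preliminaries} translates the problem into the language of matrices and records the upper bound. Section~\ref{sec:constructions} contains the two constructions, which prove Theorems~\ref{thm:main} and~\ref{thm:rigid}. In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:growth} and~\ref{thm:graphs}, and give a consequence for sample spaces.

\section{Preliminaries}
\label{sec:preliminaries}

We first recall a standard change of coordinates for the cut cone, and then collect three elementary lemmas. We write $\fr(x)\in[0,1)$ for the fractional part of a real number $x$, and we identify a $0/1$-vector with its support when convenient.

\subsection{Covariance Matrices}

Write $V=W\cup\{0\}$, where $0\notin W$ is a base point. To a symmetric real matrix $P$ indexed by $W$ we associate the function $d_P$ on pairs of points given by
\[
  d_P(0,p)=P_{pp},\qquad d_P(p,r)=P_{pp}+P_{rr}-2P_{pr}\qquad(p,r\in W).
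\]
The map $P\mapsto d_P$ is a linear bijection, the inverse of the covariance map of \cite{DL}. If $y\in\{0,1\}^W$ has support $S$, then it sends $yy^{\top}$ to $\delta(S)$. Each nonzero cut arises from exactly one nonzero $y$.

We therefore define a \defn{realization} of $P$ to be a family of weights $\lambda_y\ge0$, indexed by the nonzero vectors $y\in\{0,1\}^W$, such that
\[
  P=\sum_y\lambda_y\,yy^{\top}.
\]
Realizations of $P$ and of $d_P$ are the same thing. If $P$ is an integer matrix, then $d_P$ is even. No distance of $d_P$ exceeds the total weight $\sum_y\lambda_y$ of a realization.

The following observation is how we control all realizations of a matrix at once.

\begin{lemma}
\label{lem:certificate}
Let $Q$ be a polynomial of degree at most two without constant term, which vanishes on the support of some realization of $P$. Let $t>0$ be real, and let $\lambda$ be a realization of $tP$. If $Q\ge0$ on the support of $\lambda$, then $Q=0$ on the support of $\lambda$.
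\end{lemma}

\begin{proof}
Since $y_p=y_p^2$, there is a linear functional $\ell$ with $Q(y)=\ell(yy^{\top})$ for all $y\in\{0,1\}^W$. The given realization of $P$ shows that $\ell(P)=0$. Hence $\sum_y\lambda_yQ(y)=\ell(tP)=0$, and every term of this sum is nonnegative.
\end{proof}

\subsection{Reductions and an Upper Bound}

Our constructions produce semimetrics, which we convert to metrics as follows.

\begin{lemma}
\label{lem:metric}
Let $d$ be a nonzero even $\ell_1$-semimetric on at most $n$ points, with all distances at most $D$. There is an even $\ell_1$-metric $d'$ on exactly $n$ points, with all distances at most $D+1$, such that $d$ and $d'$ become hypercube embeddable for the same positive integer multipliers. If $d$ is rigid, then so is $d'$.
\end{lemma}

\begin{proof}
A cut of positive weight never separates two points at distance zero. We may thus identify such points without changing the realizations. Let $P$ be the matrix of the resulting metric, and replace it by the block diagonal matrix $P'=P\oplus\mathrm{Id}$ of order $n-1$. Because the new off-diagonal entries are zero, a realization of $tP'$ consists of a realization of $tP$ together with weight $t$ on each new unit vector. The metric $d'=d_{P'}$ has the required properties.
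\end{proof}

The upper bound is a routine quantitative form of Proposition~\ref{prop:finite}.

\begin{lemma}
\label{lem:upper}
Every integer $\ell_1$-semimetric $d$ on $n\ge2$ points has scale at most $n^{n^2/2}$.
\end{lemma}

\begin{proof}
We may assume that $d\ne0$. By Carath\'eodory's theorem, $d$ has a realization $\lambda$ supported on $k\le\binom n2$ linearly independent cuts. The $0/1$-matrix with these cuts as columns has a nonsingular $k\times k$ submatrix. Let $\Delta$ be the absolute value of its determinant. By Cramer's rule $\Delta\lambda$ is integral, and by Hadamard's inequality $\Delta\le k^{k/2}\le(n^2)^{n^2/4}$.
\end{proof}

\section{Metrics of Prescribed Scale}
\label{sec:constructions}

Both constructions start from a homogeneous integer linear system which has only the zero solution over $\R$, but has a solution of order $M$ over $\R/\Z$. In Section~\ref{subsec:encoding} we show that certain systems with quadratically many unknowns can be encoded by a matrix of linear order. In Section~\ref{subsec:horner} we build such a system for each $M$. Section~\ref{subsec:complexes} gives a different encoding, for sparse systems, which keeps the distances bounded.

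\subsection{Encoding a Linear System}
\label{subsec:encoding}

Let $I$ and $J$ be finite sets, and let $\Omega\subseteq I\times J$ be a nonempty set of \defn{cells}. We call the elements of $I$ rows and the elements of $J$ columns.

\begin{definition}
A function $f:\Omega\to\{0,1\}$ is a \defn{staircase} if there are real numbers $(\mu_i)_{i\in I}$ and $(\nu_j)_{j\in J}$ such that, for each $(i,j)\in\Omega$, the sum $\mu_i+\nu_j$ is positive when $f(i,j)=1$ and negative when $f(i,j)=0$.
\end{definition}

For example, any function which depends only on the column is a staircase. Given two finite indexed families $F$ and $G$ of staircases, define a linear map $E:\R^\Omega\to\R^{F\times G}$ by
\[
  (Ex)_{f,g}=\sum_{\omega\in\Omega}f(\omega)\,g(\omega)\,x_\omega.
\]

\begin{proposition}
\label{prop:encoding}
Suppose that $E$ is injective, and let $x\in[0,1]^\Omega$ be such that $Ex$ is integral. There is an integer symmetric matrix $P$ of order $4|I|+|J|+2|F|+2|G|+3$ with the following properties.
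\begin{enumerate}[label=(\alph*)]
\item $P$ has a realization of total weight $8|\Omega|$ in which every nonzero weight is of the form $x_\omega$ or $1-x_\omega$.
\item For every real $t>0$, each number $tx_\omega$ occurs among the weights of every realization of $tP$.
\end{enumerate}
In particular, for a positive integer $t$, the matrix $tP$ has an integer realization if and only if $tx$ is integral.
\end{proposition}

\begin{proof}
For each cell $\omega=(i,j)$ and each choice of four bits $(\sigma,\tau,\sigma',\tau')$, we define a $0/1$-vector, which we call an \defn{atom}. Its coordinates and their values are listed below, where $f\in F$ and $g\in G$, and the index sets of $F$ and $G$ are taken to be disjoint.
\[
\begin{array}{l|l}
\text{coordinate} & \text{value}\\ \hline
e & 1\\
u_\rho,\ \rho\in I\times\{0,1\}^2 & 1\text{ if and only if }\rho=(i,\sigma,\tau)\\
v_{j'},\ j'\in J & 1\text{ if and only if }j'=j\\
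b,\quad c & \sigma',\quad\tau'\\
y_f,\quad y_g & \sigma f(\omega),\quad\tau g(\omega)\\
z_f,\quad z_g & \sigma\sigma' f(\omega),\quad\tau\tau' g(\omega)
\end{array}
\]
The cell and the four bits can be read off from the coordinates $u,v,b,c$, so the atoms are distinct. Give an atom the weight $x_\omega$ if $\sigma+\tau+\sigma'+\tau'$ is even, and the weight $1-x_\omega$ otherwise. Let $P$ be the matrix realized by these weights. The sixteen atoms of a cell have total weight $8$, which gives (a).

\emph{Integrality.} Fix a cell $\omega$, and regard each coordinate as a function of the four bits. By the table, each coordinate depends only on $(\sigma,\tau)$, only on $(\sigma,\sigma')$, or only on $(\tau,\tau')$. Only the $z_f$ can depend on both $\sigma$ and $\sigma'$, and only the $z_g$ can depend on both $\tau$ and $\tau'$. Thus a product of two coordinates, equal or not, is independent of at least one bit unless it is of the form $z_fz_g$. Pair up the atoms of $\omega$ by flipping that bit. The two atoms of a pair have the same value of the product and have total weight $1$, so $\omega$ contributes an integer to the corresponding entry of $P$.

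The product $z_fz_g$ equals $f(\omega)g(\omega)$ when all four bits are $1$, and it is zero otherwise. The corresponding entry of $P$ is therefore $(Ex)_{f,g}$, which is an integer by assumption.

\emph{Every realization is supported on atoms.} Let $\lambda$ be a realization of $tP$. We apply Lemma~\ref{lem:certificate} to four groups of polynomials in turn. All of them vanish on the atoms, and each group is nonnegative on the vectors that satisfy the conclusions of the earlier groups.

\begin{enumerate}
\item For each coordinate $p$, the polynomial $p(1-e)$ is nonnegative. Since the vectors in the support of $\lambda$ are nonzero, they all have $e=1$.

\item The polynomials $(e-\sum_\rho u_\rho)^2$ and $(e-\sum_jv_j)^2$ are nonnegative, as are the products $u_{(i,\sigma,\tau)}v_j$ with $(i,j)\notin\Omega$. So each vector in the support has exactly one coordinate $u_{(i,\sigma,\tau)}$ and exactly one coordinate $v_j$ equal to $1$, and $\omega=(i,j)$ is a cell.

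\item Let $f\in F$ be given by the numbers $\mu_i$ and $\nu_j$. For $\rho=(i,\sigma,\tau)$, put $\mu_\rho=\mu_i$ if $\sigma=1$, and $\mu_\rho=-1-\max_j|\nu_j|$ if $\sigma=0$. Consider
\[
  \sum_{\rho,j}\max(\mu_\rho+\nu_j,0)\,u_\rho v_j\;-\;y_f\Big(\sum_\rho\mu_\rho u_\rho+\sum_j\nu_jv_j\Big).
\]
On a vector as in step 2 this equals $\max(h,0)-y_fh$, where $h=\mu_{(i,\sigma,\tau)}+\nu_j$ is positive if $\sigma f(\omega)=1$ and negative otherwise. The value is nonnegative, and it is zero exactly when $y_f=\sigma f(\omega)$. The same argument with $\tau$ in place of $\sigma$ gives $y_g=\tau g(\omega)$ for $g\in G$.

\item On $0/1$-values, Rosenberg's polynomial \cite{rosenberg}
\[
  y_fb-2y_fz_f-2bz_f+3z_f
\]
is nonnegative and vanishes exactly when $z_f=y_fb$. Likewise we obtain $z_g=y_gc$.
\end{enumerate}
Hence every vector in the support of $\lambda$ is an atom, with $\sigma'=b$ and $\tau'=c$.

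\emph{The forced weights.} Let $x'_\omega$ be the weight under $\lambda$ of the atom of $\omega$ with all four bits equal to $1$. Comparing the entries of $tP$ indexed by $z_f$ and $z_g$ gives $Ex'=tEx$. Since $E$ is injective, $x'=tx$, and this proves (b).
\end{proof}

Step 3 is the source of the economy in this construction. A staircase costs only two coordinates, however many bits are needed to describe the numbers $\mu_i$. Storing many bits in each weight of a threshold function is an idea familiar from circuit synthesis \cite{lupanov}.

\subsection{Large Scales from Hadamard Matrices}
\label{subsec:horner}

Let $q\ge2$ be a power of two, and let $H$ be the Sylvester--Hadamard matrix of order $q$. Its entries are $\pm1$, and $H^2=q\,\mathrm{Id}$. Applying $H$ twice thus multiplies $q$ different numbers by $q$, at the cost of only $2q$ equations with coefficients $0,\pm1$. Hadamard matrices are used to a similar end in \cite{AV,hastad}. Here we use them to evaluate a base-$q$ expansion by Horner's rule.

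Let $1\le M<q^{q^2}$, and write
\[
  M=\sum_{i=1}^q\sum_{l=1}^q a_{il}\,q^{\,q^2-(i-1)q-l},\qquad a_{il}\in\{0,\dots,q-1\}.
\]
Our system has $q$ \defn{blocks}, indexed by $i=1,\dots,q$. Block $i$ has its own unknowns
\[
  \alpha_{i0},\dots,\alpha_{iq},\qquad\beta_{i1},\dots,\beta_{iq},\qquad\theta_{i1},\dots,\theta_{iq}.
\]
There are also \defn{link} unknowns $\gamma_1,\dots,\gamma_{q-1}$ and $\kappa_0,\dots,\kappa_q$. A link unknown with index $h$ belongs to blocks $h$ and $h+1$, whenever these exist. The symbols $\gamma_0$ and $\gamma_q$ stand for zero. The equations of block $i$ are
\begin{align}
  \sum_{m=1}^qH_{lm}\alpha_{i,m-1}-\beta_{il}&=0 &&(1\le l\le q),\tag{$A_l$}\\
  \sum_{m=1}^qH_{lm}\beta_{im}+\sum_{r=1}^{a_{il}}\theta_{ir}-\alpha_{il}&=0 &&(1\le l\le q),\tag{$B_l$}\\
  \theta_{ir}-\theta_{i1}&=0 &&(2\le r\le q),\tag{$C_r$}\\
  \gamma_{i-1}-\alpha_{i0}=0,\qquad\gamma_i-\alpha_{iq}&=0,\tag{$D$}\\
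  \kappa_{i-1}-\theta_{i1}=0,\qquad\kappa_i-\theta_{i1}&=0.\tag{$K$}
\end{align}

\begin{lemma}
\label{lem:horner}
This system has only the zero solution over $\R$. It also has an assignment of values in $\frac1M\Z$, with $\theta_{11}=1/M$, under which every left-hand side is an integer.
\end{lemma}

\begin{proof}
Omit for the moment the equation $\gamma_q-\alpha_{qq}=0$. Equations $(C_r)$ and $(K)$ say that all the $\theta_{ir}$ and $\kappa_h$ have a common value $\theta$. Equations $(A_l)$ determine the $\beta_{il}$ from the $\alpha_{il}$, and since $H^2=q\,\mathrm{Id}$, equations $(B_l)$ then read
\[
  \alpha_{il}=q\,\alpha_{i,l-1}+a_{il}\,\theta.
\]
The remaining equations $(D)$ say that $\alpha_{10}=0$ and that $\alpha_{i+1,0}=\gamma_i=\alpha_{iq}$ for $1\le i<q$. So each value of $\theta$ extends to exactly one solution. In this solution every unknown is an integer multiple of $\theta$, and $\alpha_{qq}=M\theta$. The omitted equation has left-hand side $-M\theta$. This vanishes only for $\theta=0$, and it is an integer for $\theta=1/M$.
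\end{proof}

We next put the system in the form required by Proposition~\ref{prop:encoding}.

\begin{lemma}
\label{lem:staircases}
There are a set of cells $\Omega\subseteq I\times J$ and families $F,G$ of staircases, with
\[
  |I|=q+1,\quad|J|=12q+12,\quad|\Omega|=6q(q+1),\quad|F|=9q+9,\quad|G|=q,
\]
such that $E$ is injective. Moreover, there is a vector $x\in[0,1)^\Omega$ with entries in $\frac1M\Z$, one of them equal to $\fr(1/M)$, such that $Ex$ is integral.
\end{lemma}

\begin{proof}
\emph{Cells.} The \defn{type} of an unknown consists of its letter, its second index if it has one, and the parity of its first index. There are $2(3q+3)$ possible types, and each block contains at most one unknown of each type. Let $I=\{0,\dots,q\}$, and let $J$ be the set of pairs consisting of a type and a sign. An unknown $\xi$ gives two cells $\xi^+$ and $\xi^-$. Their row is the first index of $\xi$, and their columns are the type of $\xi$ with the two signs. There are $3q(q+1)$ unknowns, and distinct unknowns give distinct cells.

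\emph{The family $G$.} For $1\le i\le q$, let $g_i$ be the indicator function of the cells whose unknown belongs to block $i$. It is a staircase: take $\mu_i=2$, $\mu_{i-1}=0$ and $\mu_h=-2$ for the other rows, and take $\nu_j=1$ on the columns of link types and $\nu_j=-1$ on the other columns.

\emph{The family $F$.} In each block, name the two equations $(D)$ as $D_0$ and $D_1$ according to the parity of the index of $\gamma$, and name the two equations $(K)$ in the same way. All blocks now use the same $3q+3$ names of equations.

For a name $N$ and an unknown $\xi$, let $c_N(\xi)\in\{0,\pm1\}$ be the coefficient of $\xi$ in equation $N$ of a block containing $\xi$. For a link unknown, our naming makes this independent of the choice of block. Define $f_N$ to be $1$ at $\xi^+$ if $c_N(\xi)=1$, to be $1$ at $\xi^-$ if $c_N(\xi)=-1$, and to be $0$ elsewhere.

By inspection, $c_N(\xi)$ depends only on $N$ and the type of $\xi$, with one exception: the coefficient of $\theta_{ir}$ in $(B_l)$ is $1$ if $r\le a_{il}$ and $0$ otherwise. Thus $f_N$ depends only on the column unless $N=B_l$ for some $l$. For $N=B_l$, take $\mu_0=0$ and $\mu_i=a_{il}$ for $i\ge1$, and take $\nu_j=\frac12-r$ on the columns of the cells $\theta_{ir}^+$. On every other column $f_N$ is constant, and we take $\nu_j=q$ or $\nu_j=-q$ according to its value. As $0\le\mu_i<q$, these numbers show that $f_N$ is a staircase.

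Let $F$ consist of the functions $f_N$ together with, for each type $T$, the indicator function $f_T$ of the two columns of type $T$.

\emph{The map $E$.} The coordinate $(Ex)_{f_T,g_i}$ equals $x_{\xi^+}+x_{\xi^-}$ if block $i$ contains an unknown $\xi$ of type $T$, and it is zero otherwise. Every unknown belongs to a block, so these coordinates all vanish exactly when $x_{\xi^-}=-x_{\xi^+}$ for all $\xi$. For such a vector, $(Ex)_{f_N,g_i}$ is the left-hand side of equation $N$ of block $i$, evaluated at $\xi=x_{\xi^+}$. Hence $E$ is injective by Lemma~\ref{lem:horner}.

Finally, take the assignment of Lemma~\ref{lem:horner} and put $x_{\xi^\pm}=\fr(\pm\xi)$. The matrix of $E$ is integral, so passing to fractional parts keeps the image integral.
\end{proof}

\begin{rmain}
Let $n$ be sufficiently large, and let $M$ be an integer with $1\le M\le n^{n^2/6000}$. There is an even $\ell_1$-metric $d$ on $n$ points, with all distances at most $n^2$, such that for positive integers $t$, the metric $td$ is hypercube embeddable if and only if $M\mid t$.
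\end{rmain}

\begin{proof}
Let $q$ be the largest power of two with $36q+38\le n$. Then $q>(n-38)/72$. Since $72^2<6000$, we have $M<q^{q^2}$ when $n$ is large.

Apply Proposition~\ref{prop:encoding} to the data of Lemma~\ref{lem:staircases}. We obtain an integer matrix $P$ of order
\[
  4(q+1)+(12q+12)+2(9q+9)+2q+3=36q+37,
\]
with a realization of total weight $48q(q+1)$. For a positive integer $t$, the matrix $tP$ has an integer realization exactly when $tx$ is integral, that is, when $M\mid t$. The even $\ell_1$-semimetric $d_P$ has $36q+38\le n$ points, and its distances are at most $48q(q+1)\le n^2-1$. Lemma~\ref{lem:metric} gives the required metric.
\end{proof}

\subsection{Rigid Metrics from Simplicial Complexes}
\label{subsec:complexes}

The second construction converts torsion in the homology of a complex into the scale of a metric. For a two-dimensional simplicial complex with oriented faces, $\partial$ denotes the boundary map on real $2$-chains. The following lemma is a version of the standard telescope construction; compare \cite{newman}.

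\begin{lemma}
\label{lem:complex}
Let $M\ge2$ have $k$ binary digits. There are a two-dimensional simplicial complex $X$ and a real $2$-chain $\zeta$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\partial$ is injective, and $\partial\zeta$ is integral.
\item For an integer $t$, the chain $t\zeta$ is integral if and only if $M\mid t$.
\item The nonempty faces of $X$ can be assigned levels in $\{0,\dots,k\}$ so that each level has $O(1)$ faces, and the levels of two faces differ by at most one whenever one contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=\sum_{l=1}^ka_l2^{k-l}$ with $a_l\in\{0,1\}$, and consider the system
\begin{gather*}
  \alpha_0=0,\qquad\alpha_k=0,\qquad\alpha'_l-\alpha_l=0\quad(0\le l<k),\\
  \alpha_{l-1}+\alpha'_{l-1}+a_l\theta_l-\alpha_l=0\quad(1\le l\le k),\qquad\theta_l-\theta_{l-1}=0\quad(2\le l\le k).
\end{gather*}
Its matrix $B$ has entries $0,\pm1$. Each equation involves between one and four unknowns, and each unknown occurs in at most three equations. As in Lemma~\ref{lem:horner}, the equations other than $\alpha_k=0$ have one solution for each value of $\theta_1$, consisting of integer multiples of $\theta_1$, and in it $\alpha_k=M\theta_1$. So $B$ is injective. Taking $\theta_1=1/M$ gives a vector $x^*$ with $Bx^*$ integral, such that $tx^*$ is integral exactly when $M\mid t$.

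Fix an oriented triangulated sphere with three marked triangles, no two of which share a vertex or are joined by an edge. Take disjoint oriented $3$-cycles $Z_N$, one for each equation $N$. For each unknown $\xi$, take a new copy of the sphere and remove the interior of one marked triangle for each equation containing $\xi$. Glue the boundaries of these holes to the corresponding cycles, choosing orientations so that the resulting surface $S_\xi$ satisfies
\[
  \partial[S_\xi]=\sum_NB_{N\xi}Z_N.
\]
Every face of $S_\xi$ outside these cycles has a vertex belonging to $S_\xi$ alone. The union $X$ of the surfaces is therefore a simplicial complex.

An interior edge of $S_\xi$ lies in exactly two triangles of $X$, and the triangles of $S_\xi$ are connected through such edges. Hence a chain in the kernel of $\partial$ has the form $\sum_\xi x_\xi[S_\xi]$ with $Bx=0$, and so it is zero. The chain $\zeta=\sum_\xi x^*_\xi[S_\xi]$ now satisfies (a) and (b).

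For (c), give each unknown its subscript as its level, and give each equation the largest level of its unknowns. A face of $Z_N$ receives the level of $N$, and any other face of $S_\xi$ receives the level of $\xi$. Each level then has boundedly many faces. If $\xi$ has level $l$, all faces of $S_\xi$ have level $l$ or $l+1$. Two faces, one containing the other, lie in a common surface, and (c) follows.
\end{proof}

Let $W$ be the set of nonempty faces of $X$, and call two distinct faces \defn{incident} if one contains the other. A \defn{flag} is a subset $\phi=\{v,e,T\}$ of $W$ consisting of a vertex, an edge and a triangle with $v\subset e\subset T$. Its sign is the product of incidence numbers $\varepsilon(\phi)=[e:v]\,[T:e]$. Writing $\chi_\phi\in\{0,1\}^W$ for the indicator vector of $\phi$, we put
\begin{equation}
\label{eq:flags}
  x_\phi=\fr\big(\varepsilon(\phi)\,\zeta_T\big),\qquad P=\sum_\phi x_\phi\,\chi_\phi\chi_\phi^{\top}.
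\end{equation}
For an integer $t$, the vector $tx$ is integral if and only if $M\mid t$.

\begin{lemma}
\label{lem:flags}
The matrix $P$ is integral. If real numbers $x'_\phi$ satisfy $\sum_{\phi\ni p,r}x'_\phi=tP_{pr}$ for all incident faces $p,r$, then $x'=tx$.
\end{lemma}

\begin{proof}
An incident pair $\{e,T\}$ or $\{v,T\}$ lies in exactly two flags, and these have opposite signs. Hence $P_{eT}$ and $P_{vT}$ are integers. For an incident pair $\{v,e\}$ we have $P_{ve}\equiv[e:v]\,(\partial\zeta)_e\equiv0\pmod 1$. All other off-diagonal entries are zero. The diagonal entries are the integers $P_{vv}=\sum_TP_{vT}$, $P_{ee}=\sum_TP_{eT}$ and $P_{TT}=\sum_eP_{eT}$.

For the second claim, the six flags of a triangle $T$ form a hexagon in which neighbors share a pair $\{e,T\}$ or $\{v,T\}$. The equations for these pairs show that $x'_\phi-tx_\phi=\varepsilon(\phi)\,\zeta'_T$ for some real $2$-chain $\zeta'$. The equations for the pairs $\{v,e\}$ then give $\partial\zeta'=0$, so $\zeta'=0$.
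\end{proof}

\begin{rrigid}
There is an absolute constant $C$ with the following property. For every integer $M\ge2$ there is a rigid even $\ell_1$-metric of scale $M$ with at most $C\log M$ points and all distances at most $C$.
\end{rrigid}

\begin{proof}
Take $P$ as in \eqref{eq:flags}, and let $\lambda$ be a realization of $tP$. We have $P_{pr}=0$ for distinct faces which are not incident. So every vector $y$ in the support of $\lambda$ is a chain of faces, and its size $|y|=\sum_py_p$ is at most $3$. Lemma~\ref{lem:certificate} applied to $|y|(3-|y|)$ shows that $y$ is a flag. By Lemma~\ref{lem:flags}, $\lambda=tx$. Thus $d_P$ is a rigid even $\ell_1$-semimetric of scale $M$.

By Lemma~\ref{lem:complex}(c), there are $O(\log M)$ faces and each lies in $O(1)$ flags. The entries of $P$ are therefore bounded, and so are the distances of $d_P$. We conclude with Lemma~\ref{lem:metric}.
\end{proof}

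\section{Applications to Multipliers, Graphs and Sample Spaces}
\label{sec:applications}

We begin with the two growth rates. It matters here that Theorem~\ref{thm:main} identifies all the multipliers which work for $d$, and not just the least one.

\begin{rgrowth}
We have $\log s(n)=\Theta(n^2\log n)$ and $\log\log t(n)=\Theta(n^2\log n)$.
\end{rgrowth}

\begin{proof}
Let $n$ be large. Theorem~\ref{thm:main} and Lemma~\ref{lem:upper} give $\lfloor n^{n^2/6000}\rfloor\le s(n)\le n^{n^2/2}$.

Let $L(x)$ be the least common multiple of the positive integers up to $x$. By Theorem~\ref{thm:main}, every positive integer up to $n^{n^2/6000}$ divides $t(n)$. By Lemma~\ref{lem:upper}, every scale divides $L(n^{n^2/2})$, so this multiplier works for all even $\ell_1$-semimetrics on $n$ points. Hence
\[
  L\big(n^{n^2/6000}\big)\le t(n)\le L\big(n^{n^2/2}\big),
\]
and the claim follows from Chebyshev's estimate $\log L(x)=\Theta(x)$.
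\end{proof}

In the second construction, the distances between nearby faces, together with those to the base point, already force the scale. This gives the result for graphs.

\begin{rgraphs}
There is an absolute constant $C$ with the following property. For every integer $M\ge2$ there is a graph $G$ of pathwidth at most $C$, and a vector $w$ in both the cone and the lattice generated by the cuts of $G$, such that for positive integers $t$, the vector $tw$ is a nonnegative integer combination of cuts of $G$ if and only if $M\mid t$.
\end{rgraphs}

\begin{proof}
Take $W$ and $P$ as in \eqref{eq:flags}. Let $G$ have vertex set $W\cup\{0\}$. Join $0$ to every face, and join two faces if they are incident to each other or to a common face. By Lemma~\ref{lem:complex}(c), the sets consisting of $0$ and the faces of three consecutive levels form a path decomposition of bounded width.

Let $w$ be the restriction of $d_P$ to the edges of $G$. Cuts of the complete graph restrict to cuts of $G$. So $w$ lies in the cone and the lattice of cuts of $G$, and $tw$ is a nonnegative integer combination of cuts when $M\mid t$.

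Conversely, an expression of $tw$ as such a combination gives integers $\lambda_y\ge0$, for $y\in\{0,1\}^W$, with
\begin{equation}
\label{eq:partial}
  \sum_y\lambda_y\,y_py_r=tP_{pr}\qquad\text{whenever $p=r$ or $pr$ is an edge of $G$.}
\end{equation}
Let $\lambda_y>0$ and $p\in y$. Two faces in $y$ which are incident to $p$ are adjacent in $G$, so by \eqref{eq:partial} they are incident to each other. Thus $p$ and the faces of $y$ incident to it form a chain, and
\[
  Q_p(y)=y_p\Big(2-\sum_{r\text{ incident to }p}y_r\Big)\ge0.
\]
The polynomial $Q_p$ vanishes on flags and involves only the entries in \eqref{eq:partial}. As in Lemma~\ref{lem:certificate}, it follows that $Q_p(y)=0$. Hence every incident pair in $y$ lies in exactly one flag contained in $y$. The integers $x'_\phi=\sum_{y\supseteq\phi}\lambda_y$ therefore satisfy the hypothesis of Lemma~\ref{lem:flags}. So $tx=x'$ is integral, and $M\mid t$.
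\end{proof}

Finally, we interpret the main construction in terms of probability. Any feasible prescription of the first and second moments of $n$ binary random variables is met by a distribution supported on $O(n^2)$ points; see Koller and Megiddo \cite{KM}. Suppose instead that the distribution must be uniform on a list of points, with repetitions allowed. Then the list may have to be much longer than $2^n$, even when the moments have small denominators.

\begin{corollary}
\label{cor:sample}
Let $n$ be sufficiently large, and let $2\le M\le n^{n^2/6000}$ be an integer. There are a positive integer $K\le n^2$ and $0/1$-valued random variables $Y_1,\dots,Y_n$ with all moments $\mathbb{E}[Y_pY_r]$ in $\frac1K\Z$, such that every list of vectors in $\{0,1\}^n$ whose uniform distribution has these moments has length divisible by $KM$.
\end{corollary}

\begin{proof}
Take the matrix $P$ from the proof of Theorem~\ref{thm:main}, padded with zeros to order $n$, and let $K=48q(q+1)$. Dividing the realization of Proposition~\ref{prop:encoding}(a) by $K$ gives a probability distribution with moment matrix $P/K$. A list of length $R$ with the same moments gives an integer realization of $(R/K)P$. One entry of the vector $x$ in Lemma~\ref{lem:staircases} is $1/M$, so $R/(KM)$ is an integer by Proposition~\ref{prop:encoding}(b).
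\end{proof}

\end{document}
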